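\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\freq}{freq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Frequencies for overlapping substitutions]{A short proof of the frequency theorems for overlapping substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama, Nagai and Zhang showed that the tile frequencies of an overlapping substitution tiling form the right Perron--Frobenius eigenvector of its substitution matrix, whose entries need not be integers. They also obtained uniform patch frequencies and unique ergodicity. We give a short proof of these results. We first show that all frequencies exist, using only that one prototile occurs relatively densely. The eigenvector equation then follows by comparing volumes across a single inflation step. The proof needs no weighted substitutions, collared tiles or finite local complexity.
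\end{abstract}

\maketitle

\section{Introduction}

Substitution tilings serve as models of quasicrystals and as examples in ergodic theory \cite{BG}. In both roles one first needs to know that each patch has a uniform frequency. For primitive stone inflations, where an expanded tile is exactly a union of tiles, this is classical \cite{GH,Sol97,LMS}, and it remains true without finite local complexity \cite{FS,LS}. The usual proof starts from the fact that the powers of the substitution matrix count the tiles in supertiles.

In many natural rules, such as the bronze-mean substitution \cite{DBZ}, some tiles stick out of the expanded tile. Akiyama, Nagai and Zhang \cite{ANZ} call these rules \emph{overlapping substitutions}. Their substitution matrix $M$ counts each tile by the fraction of its volume that lies inside the expanded tile. The powers of $M$ then lose their usual meaning.

\begin{ex}[{\cite[Example 1.1]{ANZ}}]\label{ex}
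Take intervals $a,b,c$ of lengths $2,1,1$, the expansion factor $2$, and
\[
a\mapsto \tfrac a2\,b\,a,\qquad b\mapsto c\,\tfrac a2,\qquad c\mapsto b\,\tfrac a2,\qquad
M=\begin{pmatrix}3/2&1/2&1/2\\1&0&1\\0&1&0\end{pmatrix},
\]
where $\frac a2$ is a tile $a$ of which one half sticks out. After two steps, the expanded tile $b$ is filled exactly by $bab$. The tile counts are $(1,2,0)$, whereas the second column of $M^2$ is $(5/4,3/2,0)$.
\end{ex}

The main results of \cite{ANZ} say that the right Perron--Frobenius eigenvector of $M$ nevertheless gives the tile frequencies (Theorem 2.8 there), and that a repetitive fixed point has uniform patch frequencies and is uniquely ergodic (Theorem 2.9 there). For the first result, the authors develop a theory of weighted substitutions and estimate weighted supertiles. For the second, they apply the first to a new substitution on collared tiles. One could also pass to a stone inflation by \cite{Sol07}, but this requires finite local complexity and repetitivity, and it changes the matrix.

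We prove both results in the opposite order, and bypass weighted substitutions altogether. Fix a ball $U$ inside a tile that occurs in every translate of a cube $K$. After $n$ inflations, every translate of the expanded cube contains a copy of the same patch, supported on the expanded ball, and this copy fills a proportion of the cube that does not depend on $n$. This forces upper and lower densities to agree (Theorem \ref{thm:patch}). Once the frequencies exist, the defining formula of $M$ identifies them (Theorem \ref{thm:tile}).

The idea of finding a patch of definite relative volume in every large box is not new. We take it from the theorem of Damanik and Lenz on linearly repetitive tilings \cite[Theorem 1]{DL}, which they trace back to Geerse and Hof \cite{GH}; see also \cite[Theorem 6.1]{LP}. It is a geometric form of Doeblin's argument for Markov chains. Those authors place a patch of nearly extremal density in each box, so they need all patches to recur. We use one reference patch at each scale, and the substitution supplies it. Our passage to unique ergodicity is the standard one, as in \cite[Corollary 4.6]{DL}. Theorem \ref{thm:patch} does not require primitivity; for non-primitive stone inflations, compare \cite{CS}.

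Section \ref{sec:def} contains the definitions and one averaging lemma. The two theorems are proved in Sections \ref{sec:patch} and \ref{sec:tile}, and Section \ref{sec:problems} lists two questions. Theorem \ref{thm:tile} assumes that tile boundaries have measure zero. This is tacit in \cite{ANZ}, and the appendix shows that the conclusion fails whenever this assumption fails.

\section{Overlapping substitutions and averages}\label{sec:def}

\subsection{Definitions of tilings and overlapping substitutions}
We write $|A|$ for Lebesgue measure and $B(x,R)$ for an open ball in $\R^d$. A \emph{tile} is a non-empty compact set that is the closure of its interior, possibly with a label. We use the same letter for a tile and its underlying set. A \emph{patch} is a set of tiles with pairwise disjoint interiors, and a \emph{tiling} is a patch that covers $\R^d$. The set of tiles of a patch $\cP$ that meet a set $V$ is denoted by $\cP\sqcap V$.

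Fix prototiles $T_1,\dots,T_\kappa$, none a translate of another. A translate of $T_i$ has \emph{type} $i$. Fix also a linear map $\phi$ whose eigenvalues all have modulus greater than $1$, so that $\|\phi^{-n}\|\to0$. Assign to each $T_j$ a finite patch $\rho(T_j)$ of translates of prototiles, and put
\[
\rho(T_j+x)=\rho(T_j)+\phi x,\qquad \rho(\cP)=\bigcup_{S\in\cP}\rho(S).
\]
Following \cite{ANZ}, we call $\rho$ an \emph{expanding overlapping substitution} if every $\rho^n(T_j)$ is a patch and every $\rho(T_j)$ covers $\phi T_j$. By induction, $\rho^n(S)$ then covers $\phi^nS$ for each translate $S$ of a prototile. The \emph{substitution matrix} is
\[
M_{ij}=\frac1{|T_i|}\sum_{S\in\rho(T_j)\text{ of type }i}|S\cap\phi T_j|.
\]

Throughout, $\rho$ is an expanding overlapping substitution and $\T$ is a \emph{fixed point}, that is, a tiling with $\rho^k(\T)=\T$ for some $k\ge1$. We then have
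\begin{equation}\label{eq:inside}
\T\sqcap V=\rho^n(S)\sqcap V\qquad\text{if $k\mid n$, $S\in\T$ and $V\subset\phi^nS$ is open.}
\end{equation}
Indeed, $\rho^n(S)\subset\T$. Conversely, a tile of $\T$ that meets $V$ has an interior point in $V$. This point lies in a tile of $\rho^n(S)$, so the interiors of the two tiles meet and the tiles coincide.

For a finite non-empty patch $\cP$, put $\Lambda_\cP=\{x\in\R^d\mid \cP+x\subset\T\}$. We say that $\cP$ \emph{occurs relatively densely} if every ball of some fixed radius meets $\Lambda_\cP$. The tiling $\T$ is \emph{repetitive} if this holds for every finite non-empty $\cP\subset\T$.

The \emph{hull} $X_\T$ is the closure of the translates of $\T$ in the local rubber topology, which is the usual tiling topology under finite local complexity. It is a compact metric space on which $\R^d$ acts continuously. Two of its elements that have the same tiles meeting $B(0,R)$ are at a distance that tends to $0$ uniformly as $R\to\infty$; see \cite[Section 2.4]{LS}.

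\subsection{Averages over van Hove sequences}
For a bounded measurable set $A$ of positive measure, let $\partial^RA$ be the set of $x$ such that $B(x,R)$ meets both $A$ and its complement. Put
\[
b_R(A)=\frac{|\partial^RA|}{|A|},\qquad \av fA=\frac1{|A|}\int_Af .
\]
A sequence $(A_m)$ of such sets is \emph{van Hove} if $b_R(A_m)\to0$ for every $R>0$. Applying $\phi^{-n}$ to the definition gives
\begin{equation}\label{eq:scale}
b_R(\phi^nA)\le b_{R\|\phi^{-n}\|}(A).
\end{equation}

\begin{lem}\label{lem}
Let $A$ be covered by a countable family $\mathcal C$ of compact sets of diameter less than $R$, any two of which meet in a null set. If $h\colon\R^d\to[-1,1]$ is measurable and $\int_Sh\le0$ for all $S\in\mathcal C$, then $\av hA\le b_R(A)$.
\end{lem}

\begin{proof}
The members of $\mathcal C$ contained in $A$ contribute at most $0$ to $\int_Ah$. Any other point of $A$ lies in a member that meets the complement of $A$, and hence lies in $\partial^RA$.
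\end{proof}

\section{The patch frequencies converge uniformly}\label{sec:patch}

Call a measurable function $f\colon\R^d\to[0,1]$ \emph{local} if for every $\varepsilon>0$ there is an $R$ such that
\[
(\T-y)\sqcap B(0,R)=(\T-z)\sqcap B(0,R)\quad\Longrightarrow\quad|f(y)-f(z)|\le\varepsilon .
\]
This is a version of Kellendonk's pattern equivariance \cite{Kel}.

\begin{prop}\label{prop}
Suppose that some prototile occurs relatively densely in $\T$. For each local $f$ there is a number $\mathfrak m(f)$ such that $\av f{A_m}\to\mathfrak m(f)$ for every van Hove sequence $(A_m)$.
\end{prop}

\begin{proof}
Choose $T\in\T$ and a cube $K$ such that every translate of $K$ contains a tile $T+x\in\T$. Let $U$ be a closed ball in the interior of $T$, and let $c=|U|/|K|\in(0,1)$. In this proof $n$ runs over the positive multiples of $k$. Put
\[
a_n=\av f{\phi^nU},\qquad s_n=\sup_{t\in\R^d}\av f{\phi^n(K+t)},\qquad s=\inf_n s_n .
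\]
Apply Lemma \ref{lem} to $f-s_n$ and a lattice tiling by translates of $\phi^nK$. Since $n$ is arbitrary, we obtain
\begin{equation}\label{eq:upper}
\limsup_m\av f{A_m}\le s\qquad\text{for every van Hove sequence }(A_m).
\end{equation}

Choose a translate $K_n$ of $K$ with $\av f{\phi^nK_n}\ge s-1/n$. It contains a tile $T+x_n\in\T$, and hence the ball $U_n=U+x_n$. Then
\begin{equation}\label{eq:split}
s-\frac1n\le c\,\av f{\phi^nU_n}+(1-c)\,\av f{\phi^n(K_n\setminus U_n)} .
\end{equation}

The first average is $a_n+o(1)$. Indeed, given $R$, for large $n$ we have $B(y,R)\subset\phi^nT$ for all $y\in\phi^nU$. By \eqref{eq:inside} for $T$ and for $T+x_n$, the tiling looks the same in $B(y,R)$ as in $B(y+\phi^nx_n,R)$. As $f$ is local, $f(y+\phi^nx_n)-f(y)\to0$ uniformly in $y\in\phi^nU$.

The second average is at most $s+o(1)$. Indeed,
\[
|\partial^\delta(K_n\setminus U_n)|\le|\partial^\delta K|+|\partial^\delta U|\longrightarrow0\qquad(\delta\to0),
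\]
so the sets $\phi^n(K_n\setminus U_n)$ form a van Hove sequence by \eqref{eq:scale}, and \eqref{eq:upper} applies.

Thus \eqref{eq:split} gives $s\le\liminf a_n$. By \eqref{eq:upper}, every van Hove sequence satisfies
\[
\limsup_m\av f{A_m}\le\liminf_n a_n .
\]
The same inequality for $1-f$ reads $\liminf_m\av f{A_m}\ge\limsup_n a_n$. Hence both sequences converge, and we may take $\mathfrak m(f)=\lim a_n$.
\end{proof}

If $(A_m)$ is van Hove, then so is $(A_m+x_m)$ for any vectors $x_m$. Therefore $\av f{A_m+x}\to\mathfrak m(f)$ uniformly in $x\in\R^d$.

\begin{theorem}\label{thm:patch}
Suppose that $\T$ is repetitive, or that $M$ is primitive, or just that some prototile occurs relatively densely in $\T$. Then for every finite non-empty patch $\cP$ there is a number $\freq(\cP)$ such that, for every van Hove sequence $(A_m)$,
\[
\frac{\card\{y\in A_m+x\mid\cP+y\subset\T\}}{|A_m|}\longrightarrow\freq(\cP)\qquad\text{uniformly in }x\in\R^d .
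\]
Moreover, the translation action on $X_\T$ is uniquely ergodic.
\end{theorem}

\begin{proof}
Repetitivity clearly implies the third hypothesis, and so does primitivity. To see the latter, take a multiple $n$ of $k$ with $M^n>0$. Since $M_{ij}>0$ only if $\rho(T_j)$ has a tile of type $i$, each patch $\rho^n(S)$ with $S\in\T$ has a tile of type $1$. These patches lie in $\T$, have bounded diameter and cover $\R^d$. So Proposition \ref{prop} applies in all cases.

Let $V$ be the interior of one tile of $\cP$, and let $B(0,R)$ contain all tiles of $\cP$. The sets $V+y$ with $y\in\Lambda_\cP$ are pairwise disjoint, and the indicator function $f$ of their union is local. If $y\notin\partial^RA$, then $V+y$ is inside or outside $A$ according as $y$ is. If $y\in\partial^RA$, then $V+y\subset\partial^{2R}A$. Hence
\begin{equation}\label{eq:count}
\left|\av fA-|V|\,\frac{\card(\Lambda_\cP\cap A)}{|A|}\right|\le b_{2R}(A),
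\end{equation}
and the first claim holds with $\freq(\cP)=\mathfrak m(f)/|V|$.

Now let $F\colon X_\T\to[0,1]$ be continuous. By uniform continuity, $f(x)=F(\T-x)$ is local. The continuous functions
\[
F_m(\mathcal S)=\frac1{|B(0,m)|}\int_{B(0,m)}F(\mathcal S-x)\,dx
\]
converge to $\mathfrak m(f)$ uniformly on the orbit of $\T$, and hence on $X_\T$. So every invariant probability measure $\mu$ satisfies $\int F\,d\mu=\lim\int F_m\,d\mu=\mathfrak m(f)$, which determines $\mu$. Such a measure exists by the Markov--Kakutani theorem.
\end{proof}

\section{The tile frequencies form the Perron--Frobenius eigenvector}\label{sec:tile}

We need only the following part of the Perron--Frobenius theorem \cite[Chapter 1]{Sen}: a primitive matrix has a positive eigenvector for its spectral radius, and every non-negative eigenvector is a multiple of it.

\begin{theorem}\label{thm:tile}
Suppose that $M$ is primitive and that the prototiles have boundaries of measure zero. Then the Perron--Frobenius eigenvalue of $M$ is $\lambda=|\det\phi|$. If $r$ is the right eigenvector for $\lambda$ with $\sum_i|T_i|r_i=1$, then for each $i$ and every van Hove sequence $(A_m)$,
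\[
\frac{\card\{y\in A_m+x\mid T_i+y\in\T\}}{|A_m|}\longrightarrow r_i\qquad\text{uniformly in }x\in\R^d .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:patch} the limits exist uniformly. We call them $r_i$ and identify the vector $r$. By \eqref{eq:count}, the proportion of space covered by the tiles of type $i$ tends to $p_i=|T_i|r_i$ along every van Hove sequence. In particular $\sum_ip_i=1$.

Fix $T\in\T$ and a ball $U\subset T$. For every $n\ge1$, let $\chi_{n,i}$ be the indicator function of the union of the interiors of the tiles of type $i$ in $\rho^n(T)$, and put $q_n(i)=\av{\chi_{n,i}}{\phi^nU}$. The sequence $(\phi^nU)$ is van Hove by \eqref{eq:scale}. Hence \eqref{eq:inside} gives $q_n\to p$ along the multiples of $k$.

By the definition of $M$, the proportion of $\phi T_j$ covered by the tiles of type $i$ in $\rho(T_j)$ is
\[
P_{ij}=\frac{|T_i|\,M_{ij}}{\lambda\,|T_j|}\in[0,1].
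\]
If $S\in\rho^n(T)$ has type $j$, then $\phi S$ is covered by the subpatch $\rho(S)$ of $\rho^{n+1}(T)$, so $\av{\chi_{n+1,i}\circ\phi}{S}=P_{ij}$. In other words,
\[
h=\chi_{n+1,i}\circ\phi-\sum_jP_{ij}\,\chi_{n,j}
\]
has integral zero on every tile of $\rho^n(T)$. These tiles cover $\phi^nU$. Let $R$ exceed the diameters of the prototiles. Lemma \ref{lem}, applied to $h$ and $-h$, gives
\[
|q_{n+1}(i)-(Pq_n)(i)|=|\av h{\phi^nU}|\le b_R(\phi^nU)\longrightarrow0 .
\]

Therefore $q_{n+k}=P^kq_n+o(1)$. Letting $n\to\infty$ along the multiples of $k$, we get $p=P^kp$, that is, $M^kr=\lambda^kr$. Both $r$ and the Perron--Frobenius eigenvector of $M$ are non-negative eigenvectors of the primitive matrix $M^k$. So they are proportional, and the Perron--Frobenius eigenvalue of $M$ is $\lambda$.
\end{proof}

\begin{rem}
The normalization in \cite{ANZ} also asks that $\sum_ir_i=1$. This only fixes the unit of length, so Theorem \ref{thm:tile} contains the statement given there. In Example \ref{ex} we get $r=(1/3,\,2/9,\,1/9)$.
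\end{rem}

\section{Further problems}\label{sec:problems}

Proposition \ref{prop} gives no rate of convergence. It would be interesting to determine how the discrepancy of tile counts depends on the other eigenvalues of $M$, given that $M^n$ does not count tiles.

Our argument needs one prototile to recur exactly. The overlapping substitutions with infinite alphabets in \cite[Section 6]{ANZ} need not have such a tile. Is there a form of approximate recurrence that suffices for them?

\section{Appendix}

We show that the assumption on boundaries in Theorem \ref{thm:tile} loses nothing, and that it cannot be left out. It was not used in Theorem \ref{thm:patch}.

Every bounded set meets only finitely many tiles of $\T$. So a point that is interior to no tile lies on the boundary of at least two, and
\[
\sum_{S\in\T}\bigl(\mathbf 1_S-\tfrac12\mathbf 1_{\partial S}\bigr)\ge1\qquad\text{on }\R^d .
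\]
Averaging over large balls shows that the tile frequencies satisfy
\[
\sum_ir_i\bigl(|T_i|-\tfrac12|\partial T_i|\bigr)\ge1 .
\]
If they form a positive vector with $\sum_i|T_i|r_i=1$, as Theorem \ref{thm:tile} asserts, then $|\partial T_i|=0$ for all $i$. Thus the assumption holds whenever the conclusion does.

The assumption does not follow from the other hypotheses. Let $C\subset[0,1]$ be the Smith--Volterra--Cantor set, which has positive measure. Let $T_1$ and $T_2$ be the unions of $C$ with the gaps removed at the odd steps and at the even steps, respectively. These are tiles with disjoint interiors, union $[0,1]$ and boundary $C$. For an integer $N\ge2$, put $\phi x=Nx$ and
\[
\rho(T_1)=\rho(T_2)=\{T_i+m\mid i=1,2,\ m=0,\dots,N-1\}.
\]
This is an expanding overlapping substitution, and $M>0$ when $N$ is large. In the fixed point $\{T_i+m\mid i=1,2,\ m\in\Z\}$ both frequencies equal $1$, so $\sum_i|T_i|r_i=1+|C|>1$.

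\end{document}
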